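\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\n}{\nabla}
\newcommand{\Om}{\Omega}
\newcommand{\Th}{\Theta}
\newcommand{\ep}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[The Gauss image of minimal hypersurfaces]
{The longitude of the Gauss map and Solomon's Bernstein theorem without area minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Solomon, a smooth area-minimizing hypersurface in $\R^{n+1}$ with vanishing first Betti number is a hyperplane if its Gauss image stays away from a great sphere of codimension two. We decide whether this persists for minimal hypersurfaces that do not minimize. It does, in every dimension and even for immersions, under Euclidean volume growth. It does not in general: for $n\ge8$ we construct a nonflat, properly embedded minimal $\R^n$ with such a Gauss image and with volume growth $O(R^n\log R)$. In $\R^4$ we also classify the embedded hypersurfaces of Euclidean volume growth that have such a Gauss image, with no topological assumption.
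\end{abstract}
\maketitle

\section{Introduction}

Bernstein's theorem on entire minimal graphs in $\R^3$ can be read as a statement on the values of the Gauss map. Nirenberg conjectured, and Osserman \cite{os} proved, that the Gauss image of a complete nonflat minimal surface is dense in $S^2$. Xavier \cite{xa} and Fujimoto \cite{fu} later showed that only finitely many values can be omitted. In higher dimensions there is no Weierstrass representation, and density is false: the entire graphs of Bombieri--De Giorgi--Giusti \cite{bdg} have their Gauss image in a hemisphere.

Solomon \cite{so1} found a substitute. A pair of antipodal points of $S^2$ is a great sphere of codimension two, and he proved that a smooth area-minimizing hypersurface of $\R^{n+1}$ with vanishing first Betti number is a hyperplane if its Gauss map omits a neighborhood of a great sphere $S^{n-2}\subset S^n$. Osserman's theorem, however, needs no minimizing property. So the analogue of Nirenberg's conjecture in higher dimensions takes the following form.

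\smallskip
\emph{Must a properly embedded minimal hypersurface with vanishing first Betti number be a hyperplane if its Gauss map omits a neighborhood of $S^{n-2}$?}
\smallskip

To our knowledge, all results for hypersurfaces that are not minimizing require a much larger omitted set. Jost--Xin--Yang \cite{jxy1} assumed that a neighborhood of a closed half-equator, which has codimension one, is omitted, and that a volume bound and a Poincar\'e inequality hold; see also Yang \cite{ya}. Ding \cite{di} removed the Poincar\'e inequality for embedded hypersurfaces of Euclidean volume growth. The role of the half-equator is easy to see. On $S^n\setminus S^{n-2}$ there is a multivalued longitude $\theta$, and the half-equator is a slit that makes $\theta$ single-valued and bounded. The topological hypothesis alone makes $\theta$ single-valued on the hypersurface, but it does not bound it. We shall see that the answer to the question depends on the volume growth.

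Let us state the results. An immersion $X:M^n\to\R^{n+1}$ has \textit{Euclidean volume growth} if $\Vol X^{-1}(B_R)=O(R^n)$ as $R\to\infty$. All hypersurfaces are smooth, connected, two-sided and without boundary.

\begin{thm}\label{main1}
Let $M^n$ $(n\ge2)$ be a complete immersed minimal hypersurface in $\R^{n+1}$ with Euclidean volume growth, whose Gauss map omits a neighborhood of a great sphere $S^{n-2}$. Then either $M$ is a hyperplane, or $M$ is diffeomorphic to $S^1\times\R^{n-1}$ and its Gauss map winds nontrivially around $S^{n-2}$. In particular, $M$ is a hyperplane if its first Betti number vanishes.
\end{thm}

This contains the smooth case of Solomon's theorem as well as Ding's theorem. The growth assumption cannot be weakened by a logarithm, and the answer to the question as posed is negative.

\begin{thm}\label{main2}
For every $n\ge8$ there is a nonflat, properly embedded minimal hypersurface $M\subset\R^{n+1}$, diffeomorphic to $\R^n$, whose Gauss map omits a neighborhood of a great sphere $S^{n-2}$, and which satisfies
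$$\Vol(M\cap B_R)\le CR^n\log R\qquad\text{for all }R\ge2.$$
\end{thm}

In $\R^4$ the second alternative of Theorem \ref{main1} can be identified. Let $\Sigma$ be the complete embedded $O(2)\times O(2)$-invariant minimal hypersurface that is diffeomorphic to $S^1\times\R^2$ and asymptotic to the cone over the Clifford torus, see \cite{al,ma}.

\begin{thm}\label{main3}
A complete embedded minimal hypersurface in $\R^4$ with Euclidean volume growth, whose Gauss map omits a neighborhood of a great circle, is a hyperplane or is similar to $\Sigma$.
\end{thm}

We work with a radius and a longitude, as do Jost--Xin--Yang \cite{jxy2}. They compare the tangent plane with a rotating family of reference planes which share a subspace $\R^{n-1}$. This gives a radius $\rho$ and a longitude $\theta$ on the Grassmannian. They then correct $\theta$ to a function $\theta-f(\rho)$ whose level sets are rotated copies of one another, so that the required differential inequality comes from a single level set.

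Our proofs resemble this construction in two places. For Theorem \ref{main1}, we observe that a lower bound for $\rho$ makes $M$ a family of curves over the common $\R^{n-1}$, and we deduce a Poincar\'e inequality from this. We then correct the longitude by a bounded function, chosen so that the corrected longitude has small total variation. This bounds $\theta$, which is what the slit did before. For Theorem \ref{main2}, we work in the ambient space rather than on the Gauss image. We look for a function $\vartheta-\Th$, with $\vartheta$ the polar angle around $\R^{n-1}$, whose level sets are minimal. Barriers of the same form reduce to one ordinary differential inequality.

Several ideas are borrowed. The divergence equation for $\theta$ and its use with Moser's iteration appear in \cite{so1,so2,ya}, and Poincar\'e inequalities on minimal hypersurfaces in \cite{bg,di}. The passage from barriers near a minimizing cone to an entire solution is modelled on \cite{bdg,si}. The profile of our barriers is a vanishing calibration in the sense of Lawlor \cite{la}. Like the helicoids of Choe--Hoppe \cite{ch}, the example contains a linear subspace of codimension two, and its shape was suggested by the rotating solutions of curve shortening \cite{ha}. We do not decide the question for $3\le n\le7$ without a growth assumption, nor for growth rates strictly between $R^n$ and $R^n\log R$.

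The paper proceeds as follows. In \S2 we describe the longitude and the slices of $M$, and in \S3 we prove the Poincar\'e inequality. Theorems \ref{main1} and \ref{main3} are proved in \S4. In \S5 we introduce rotational graphs and their barriers, and in \S6 we prove Theorem \ref{main2}. The Appendix contains the computation of the profile.

\section{The longitude and the slices}

Write $\R^{n+1}=\C\times\R^{n-1}$. Let $X=(x,y):M\to\R^{n+1}$ be a complete minimal immersion with unit normal $\nu=(\nu',\nu'')$ and second fundamental form $A$. After a rotation, the hypothesis on the Gauss image reads
\begin{equation}\label{rho}
\nu'=\rho e^{i\theta},\qquad \rho\ge\rho_0>0.
\end{equation}
In \S\S2--4 we assume \eqref{rho} and Euclidean volume growth. Since $\Delta\nu'=-|A|^2\nu'$, the imaginary part of $\overline{\nu'}\Delta\nu'$ vanishes. Hence every local branch of $\theta$ satisfies
\begin{equation}\label{div}
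\Div(\rho^2\n\theta)=0.
\end{equation}

Let $\pi=y:M\to\R^{n-1}$, and call $\Gamma_y=\pi^{-1}(y)$ a \textit{slice}. The matrix
$$a^{ij}=\langle\n y_i,\n y_j\rangle=\delta_{ij}-\nu''_i\nu''_j$$
has eigenvalues in $[\rho_0^2,1]$ and determinant $\rho^2$. So $\pi$ is a submersion with Jacobian $\rho$. A \textit{horizontal lift} of a curve in $\R^{n-1}$ is a lift orthogonal to the slices. It is at most $\rho_0^{-1}$ times as long as the curve. As $M$ is complete, horizontal lifts exist for every initial point, and they depend smoothly on the data.

\begin{lem}\label{top}
$M$ is diffeomorphic to $\Gamma_0\times\R^{n-1}$, and $\Gamma_0$ is a line or a circle. The longitude $\theta$ is single-valued unless $\Gamma_0$ is a circle on which $e^{i\theta}$ has nonzero degree.
\end{lem}

\begin{proof}
Send $(q,y)$ to the endpoint of the horizontal lift, starting at $q$, of the segment from $0$ to $y$. Lifting the reversed segments gives a smooth inverse. Since $M$ is connected, so is the curve $\Gamma_0$. The last assertion follows because $M$ retracts onto $\Gamma_0$.
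\end{proof}

For $p\in M$, let $\Om_R(p)$ be the component of $X^{-1}\big(B_R(X(p))\big)$ that contains $p$. Intrinsic unit balls of $M$ have volume bounded from below, so the growth assumption makes $X$ proper. By the monotonicity formula there is a constant $\Lambda$ with
\begin{equation}\label{vol}
\omega_nR^n\le\Vol\Om_R(p)\le\Vol X^{-1}\big(B_R(X(p))\big)\le\Lambda R^n
\end{equation}
for all $p$ and $R$. In \S\S2--4, unless we say otherwise, constants depend only on $n,\rho_0,\Lambda$. These three numbers are unchanged by translations and dilations.

\begin{lem}\label{join}
Put $\kappa=1+2\rho_0^{-1}$. Any two points of $\Gamma_y\cap\Om_R(p)$ are joined by an arc in $\Gamma_y\cap\Om_{\kappa R}(p)$.
\end{lem}

\begin{proof}
Join the two points by a path $\sigma$ in $\Om_R(p)$. From each $\sigma(t)$, lift the segment from $\pi(\sigma(t))$ to $y$. This lift has length less than $2R/\rho_0$, so it stays in $\Om_{\kappa R}(p)$. The endpoints of the lifts form a path in $\Gamma_y$ between the two given points.
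\end{proof}

\begin{lem}\label{cover}
For $L\ge1$, the set $\Om_{LR}(p)$ is covered by at most $N_0$ sets $\Om_{R/2}(q_i)$ with $q_i\in\Om_{LR}(p)$, where $N_0$ depends only on $n,\Lambda,L$.
\end{lem}

\begin{proof}
Take a maximal family of points $q_i\in\Om_{LR}(p)$ for which the sets $\Om_{R/6}(q_i)$ are disjoint. By \eqref{vol} its size is bounded. For $q\in\Om_{LR}(p)$, the set $\Om_{R/6}(q)$ meets some $\Om_{R/6}(q_i)$. Their union is connected and is mapped into $B_{R/2}(X(q_i))$. Hence $q\in\Om_{R/2}(q_i)$.
\end{proof}

\section{A Poincar\'e inequality}

Lemma \ref{join} lets us compare the values of a function along a slice. To compare different slices, we use that the coordinates $y_i$ are harmonic, so that
\begin{equation}\label{lap}
\Delta(v\circ\pi)=a^{ij}v_{ij}
\end{equation}
for every $C^2$ function $v$ on $\R^{n-1}$. Let $\D_R$ be the ball of radius $R$ about $0$ in $\R^{n-1}$, and let $\mathcal P(S)$ be the infimum of $\operatorname{tr}(aS)$ over the symmetric matrices $\rho_0^2I\le a\le I$.

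We need the following facts about this Pucci operator. Let $k$ be smooth and supported in $\D_1$, with $0\le k\le1$ and $\int k\ge\frac18|\D_1|$. Then the problem
$$\mathcal P(D^2v)=-k\ \text{ in }\D_2,\qquad v=0\ \text{ on }\partial\D_2$$
has a solution $v\in C^2(\D_2)\cap C^0(\overline\D_2)$, and
\begin{equation}\label{pucci}
0\le v\le C,\quad|Dv|\le C\quad\text{on }\D_2,\qquad v\ge c_1>0\quad\text{on }\D_1,
\end{equation}
with $C,c_1$ depending only on $n,\rho_0$. Existence and $C^2$ regularity come from the Evans--Krylov theory. The upper bounds follow from the barrier $C(4-|y|^2)$ and the interior $C^{1,\alpha}$ estimate for a bounded right hand side, see \cite{cc}. The lower bound is the quantitative strong maximum principle for uniformly elliptic operators in nondivergence form \cite{ev,fs}.

\begin{lem}\label{spread}
There is $K_1\ge\rho_0^{-1}$ with the following property. Let $X(p)=0$, and let $G\subset\D_1$ be a Borel set with $|G|\ge\frac14|\D_1|$. Then every locally Lipschitz function $f\ge0$ on $M$ satisfies
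$$\int_{\Om_1(p)}f\le C\int_{\Om_{K_1}(p)\cap\pi^{-1}(G)}f+C\int_{\Om_{K_1}(p)}|\n f|.$$
\end{lem}

\begin{proof}
The first integral on the right is a finite Borel measure of $G$. By outer regularity we may assume that $G$ is open. Choose $k$ as above with support in $G$, and let $v$ be the corresponding solution. With $\delta=c_1/12$, put
$$w=v(y)+\delta(|y|^2-5)-\tfrac14\delta\rho_0^2|x|^2\qquad\text{on }\pi^{-1}(\D_2).$$
Since $\Delta|y|^2\ge2\rho_0^2$ and $\Delta|x|^2\le4$, formula \eqref{lap} gives
\begin{equation}\label{w}
\Delta w\ge\delta\rho_0^2-k\circ\pi.
\end{equation}
By \eqref{pucci}, $w\ge c_1/2$ on $\Om_1(p)$. Moreover $w<0$ near $|y|=2$ and for large $|x|$. So, for a suitable $K_1$, the function $w_+$, extended by zero, is supported in $X^{-1}(B_{K_1-1})$. On its support $w$ and $|\n w|$ are bounded by $C$.

Multiply \eqref{w} by $fw_+$ and integrate over $\Om_{K_1}(p)$. This gives
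$$\int fw_+(\delta\rho_0^2-k\circ\pi)\le-\int w_+\langle\n f,\n w\rangle-\int_{\{w>0\}}f|\n w|^2\le C\int|\n f|,$$
and the lemma follows.
\end{proof}

\begin{pro}\label{poin}
There are constants $K\ge1$ and $C$ such that, for every smooth function $u$ on $M$, every $p$ and every $R$, there is $t\in\R$ with
$$\int_{\Om_R(p)}|u-t|\le CR\int_{\Om_{KR}(p)}|\n u|.$$
\end{pro}

\begin{proof}
We may assume that $R=1$ and $X(p)=0$, and we drop $p$ from the notation. Put $K=\kappa K_1$ and $I=\int_{\Om_K}|\n u|$. For $y\in\D_1$, the set $\Gamma_y\cap\Om_{K_1}$ is nonempty, as one sees by lifting the segment from $0$ to $y$. Define
$$m(y)=\sup_{\Gamma_y\cap\Om_{K_1}}u,\qquad l(y)=\int_{\Gamma_y\cap\Om_K}|\n u|.$$
By Lemma \ref{join},
$$m(y)-l(y)\le u\le m(y)\qquad\text{on }\Gamma_y\cap\Om_{K_1}.$$
By the coarea formula, $\int_{\D_1}l\le\int_{\Om_K}\rho|\n u|\le I$.

Let $t$ be a median of the lower semicontinuous function $m$ on $\D_1$. The set $G_-=\{m\le t\}$ has measure at least $\frac12|\D_1|$, and $(u-t)_+$ vanishes on $\Om_{K_1}\cap\pi^{-1}(G_-)$. Lemma \ref{spread} gives $\int_{\Om_1}(u-t)_+\le CI$.

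The set $G_+=\{m\ge t,\ l\le4I/|\D_1|\}$ has measure at least $\frac14|\D_1|$, and $(t-u)_+\le CI$ on $\Om_{K_1}\cap\pi^{-1}(G_+)$. Lemma \ref{spread} and \eqref{vol} give $\int_{\Om_1}(t-u)_+\le CI$.
\end{proof}

\section{Boundedness of the longitude and Bernstein type theorems}

The weight in \eqref{div} lies between $\rho_0^2$ and $1$. Moser's iteration \cite{mo}, with the Michael--Simon inequality \cite{ms} and ambient cut-off functions, therefore gives the mean value inequality
\begin{equation}\label{mv}
\sup_{\Om_R(p)}f\le CR^{-n}\int_{\Om_{2R}(p)}f
\end{equation}
for every locally Lipschitz $f\ge0$ with $\Div(\rho^2\n f)\ge0$ in the weak sense.

\begin{pro}\label{bounded}
If $\theta$ is single-valued on $M$, then it is bounded.
\end{pro}

\begin{proof}
Suppose not, and put $N(p,R)=\osc_{\Om_R(p)}\theta$. Let $K$ be as in Proposition \ref{poin}, and let $N_0$ be given by Lemma \ref{cover} with $L=4K$.

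\textit{Step 1.} For every $j$ there is a pair $(p,R)$ with
\begin{equation}\label{doub}
N(p,R)\ge j,\qquad N(p,4KR)\le N_0N(p,R).
\end{equation}
Start with any pair that satisfies the first inequality, and suppose that the second fails. The interval $\theta(\Om_{4KR}(p))$ is covered by $N_0$ intervals $\theta(\Om_{R/2}(q_i))$. So $N(q,R/2)>N(p,R)$ for some $q\in\Om_{4KR}(p)$, and we replace $(p,R)$ by $(q,R/2)$. If this could be repeated forever, the centers would stay in a compact set, because $X$ is proper, and the radii would tend to zero. Then the oscillations would tend to zero, which is impossible.

Translate and dilate so that the $j$-th pair has $X(p)=0$ and $R=1$. Call the resulting immersion $M_j$, and write $N_j=N(p,1)\to\infty$. The Caccioppoli inequality for \eqref{div}, together with \eqref{doub} and \eqref{vol}, yields
\begin{equation}\label{energy}
\int_{\Om_{2K}}|\n\theta|^2\le CN_j^2.
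\end{equation}

\textit{Step 2.} By \eqref{vol} and Allard's compactness theorem \cite{all}, a subsequence of $M_j$ converges to an integral varifold $V$. The quantity $e^{2i\theta}=(\nu')^2/\rho^2$ is a continuous function on the compact set of unoriented hyperplanes with $\rho\ge\rho_0$. Since $V$ is rectifiable, this function agrees $V$-almost everywhere with a measurable function of the base point. Given $\ep>0$, we approximate the latter in $L^1(\|V\|)$ on $\overline B_{2K}$ by a smooth function $e:\R^{n+1}\to\C$ with $|e|\le1$. Varifold convergence then gives, for all large $j$,
$$\int_{\Om_{2K}}|e^{2i\theta}-e(X)|<\ep^2.$$
Hence the set $Z_j=\Om_{2K}\cap\{|e^{2i\theta}-e(X)|\ge\frac12\}$ has volume at most $2\ep^2$.

\textit{Step 3.} Fix a smooth, compactly supported function $\chi:\C\to\R$ which equals the principal argument on $\{|\zeta-1|\le\frac12\}$. Define the corrected longitude
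$$u=\theta-\tfrac12\chi\big(e^{2i\theta}\,\overline{e(X)}\big).$$
Then $|u-\theta|\le C$. On $\Om_{2K}\setminus Z_j$ we have $|e|\ge\frac12$ and $du=\frac12\,d\arg e(X)$, so $|\n u|\le|De|$ there. On $Z_j$ we have $|\n u|\le C(|\n\theta|+|De|)$. By \eqref{energy} and the Cauchy--Schwarz inequality,
$$\int_{\Om_{2K}}|\n u|\le C\ep N_j+C_\ep,$$
where $C_\ep$ may depend on $e$ but not on $j$. Proposition \ref{poin} provides numbers $t_j$ with $\int_{\Om_2}|\theta-t_j|\le C\ep N_j+C_\ep$. Applying \eqref{mv} to $|\theta-t_j|$, we obtain
$$N_j\le C\ep N_j+C_\ep.$$
For small $\ep$ this contradicts $N_j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Lemma \ref{top} we may assume that $\theta$ is single-valued. It is then bounded. Suppose that it is not constant. Then $U=\theta-\inf\theta$ is positive, by the strong maximum principle.

Fix $p\in M$. Testing \eqref{div} with $\zeta^2/U$, where $\zeta$ is an ambient cut-off function, gives $\int_{\Om_{2KR}(p)}|\n\log U|^2\le CR^{n-2}$. By Proposition \ref{poin} there are numbers $t_R$ with
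\begin{equation}\label{log}
\int_{\Om_{2R}(p)}|\log U-t_R|\le CR^n.
\end{equation}
Inequality \eqref{mv} applies to $(t_R-\log U)_+$ and gives $\inf_{\Om_R(p)}U\ge e^{t_R-C}$. The sets $\Om_R(p)$ exhaust $M$, so $t_R\to-\infty$ as $R\to\infty$. By \eqref{log}, the part of $\Om_{2R}(p)$ where $\log U>t_R/2$ has volume at most $CR^n/|t_R|$. Now \eqref{mv}, applied to $U$, gives
$$\sup_{\Om_R(p)}U\le Ce^{t_R/2}+\frac{C\sup_MU}{|t_R|}\longrightarrow0,$$
a contradiction.

So $\theta$ is constant, and the fixed vector $\xi=(e^{i\theta},0)$ satisfies $\langle\nu,\xi\rangle\ge\rho_0$. The projection of the complete manifold $M$ to $\xi^\perp$ shortens vectors by a factor of at most $\rho_0^{-1}$, so it is a covering. Thus $M$ is an entire graph of bounded slope, and it is a hyperplane by Moser's theorem \cite{mo}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Suppose that $M$ is not a hyperplane. By Theorem \ref{main1} its slices are closed embedded curves. Horizontal lifts show that every point of $X(\Gamma_y)$ lies within distance $|y-y'|/\rho_0$ of $X(\Gamma_{y'})$. In particular, $|x|\le|y|/\rho_0+\mathrm{const}$ on $M$.

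We claim that $|A||X|$ is bounded. If not, the usual point selection gives points $p_j$ with $|X(p_j)|\to\infty$ and $|A|(p_j)|X(p_j)|\to\infty$, such that the dilations of $M$ by $|A|(p_j)$ about $p_j$ converge smoothly, in the pointed sense, to a complete nonflat minimal immersion. The limit satisfies \eqref{rho} and \eqref{vol}. By Theorem \ref{main1} its slices are closed. Hence the slice of $M$ through $p_j$ has diameter $o(|X(p_j)|)$.

Pass to a subsequence along which $|X(p_j)|^{-1}M$ converges to a stationary cone $\mathbf C$, and $X(p_j)/|X(p_j)|$ converges to a point $\xi=(x_0,y_0)\in\spt\mathbf C$. Then $y_0\ne0$, and every point $z=(x,y)$ of $\spt\mathbf C$ satisfies $|z-\xi|\le|y-y_0|/\rho_0$. A tangent cone of $\mathbf C$ at $\xi$ has the form $\R\xi\times\mathbf T$, where $\mathbf T$ is a nonzero two-dimensional stationary cone in $\xi^\perp$. On this tangent cone $|z|\le|y|/\rho_0$. By the invariance along $\xi$, its only points with $y\in\R y_0$ lie on $\R\xi$. So a linear function of $y$ with kernel $\R y_0$ vanishes on $\spt\mathbf T$ only at the origin. The link of $\mathbf T$ is then a nonzero stationary $1$-varifold in $S^2$ that misses a great circle. This is impossible by the maximum principle, and the claim follows.

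Now let $\mathbf C$ be any tangent cone of $M$ at infinity. By the claim and \eqref{vol}, the dilations of $M$ converge to $\mathbf C$ smoothly away from the origin, with finite multiplicity. Since $M$ is embedded, the maximum principle shows that $\spt\mathbf C\setminus\{0\}$ is a smooth embedded hypersurface. It satisfies \eqref{rho}. For $y\ne0$ its slice is a limit of embedded closed plane curves. It is therefore connected, and it is covered exactly once, because these curves have rotation index $\pm1$.

So $\mathbf C$ has multiplicity one. Its link is an embedded minimal surface in $S^3$ and a circle bundle over a circle, hence a torus. By Brendle's theorem \cite{br} it is a Clifford torus. Mazet \cite{ma} proved that a properly embedded minimal hypersurface in $\R^4$, asymptotic with multiplicity one to the cone over a Clifford torus, is similar to $\Sigma$.
\end{proof}

\section{Rotational graphs and barriers}

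We now work in $\R^9=\C\times\R^7$. Let $\Th(r,y)$ be a smooth function on $\R\times\R^7$ that is even in $r$. Its \textit{rotational graph} is
\begin{equation}\label{graph}
X(r,y)=\big(re^{i\Th(r,y)},\,y\big).
\end{equation}
Off the axis $\{x=0\}$, it consists of two level sets of $\vartheta-\Th(|x|,y)$ modulo $2\pi$, where $\vartheta=\arg x$. The other level sets are rotated copies of these.

The map \eqref{graph} is injective because $\Th$ is even, and it is proper because $|X|=|(r,y)|$. It is an immersion with volume element $W\,dr\,dy$ and unit normal
$$\nu=W^{-1}\big((i-r\Th_r)e^{i\Th},\,-r\n_y\Th\big),\qquad W=\sqrt{1+r^2|\n\Th|^2}.$$
Thus it is a proper embedding of $\R^8$, and
\begin{equation}\label{rho2}
\rho^{-2}=1+\frac{r^2|\n_y\Th|^2}{1+r^2\Th_r^2}\le W^2.
\end{equation}
Varying $\Th$ where $r\ne0$ shows that the rotational graph is minimal if and only if
\begin{equation}\label{mse}
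\Div\big(W^{-1}r^2\n\Th\big)=0\qquad\text{on }\R\times\R^7.
\end{equation}

The degeneracy of \eqref{mse} at $r=0$ is only apparent. Put $r=|z|$ with $z\in\R^3$, and regard $\Th$ as an $O(3)$-invariant function of $Z=(z,y)\in\R^{10}$. Then \eqref{mse} becomes the elliptic equation
\begin{equation}\label{mse2}
\cM[\Th]:=\Div\frac{\n\Th}{\sqrt{1+r^2|\n\Th|^2}}=0\qquad\text{in }\R^{10}.
\end{equation}
A smooth $O(3)$-invariant solution restricts to a smooth even solution of \eqref{mse}. Equation \eqref{mse2} is invariant under dilations of $Z$, under translations in $y$, and under $\Th\mapsto\pm\Th+\mathrm{const}$.

All our functions will be $O(3)\times O(7)$-invariant. We write
$$R=|Z|=e^t,\qquad r=R\cos\varphi,\qquad s=|y|=R\sin\varphi,\qquad 0\le\varphi\le\tfrac\pi2.$$
Then $\Th_t=Z\cdot\n\Th$ and $W^2=1+(\Th_t^2+\Th_\varphi^2)\cos^2\varphi$. With $V=\sin^6\varphi\cos\varphi$,
\begin{equation}\label{polar}
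R^2\cM[\Th]=\frac{8\Th_t}W+\Big(\frac{\Th_t}W\Big)_t+\frac1{V\cos\varphi}\Big(\frac{V\cos\varphi\;\Th_\varphi}W\Big)_\varphi.
\end{equation}
The function $V$ has its maximum at the angle $\varphi_0$ with $\cos^2\varphi_0=\frac17$. This angle corresponds to the minimal cone over $S^1\times S^6$. The following lemma is proved in the Appendix.

\begin{lem}\label{profile}
There are $\lambda>1$ and a smooth function $P:[0,\frac\pi2]\to[0,1]$, with compact support in $(0,\frac\pi2)$, such that $P(\varphi_0)=1$ and
$$P^2+\lambda\Big(\frac{(VP)'}{8V}\Big)^2\le1.$$
\end{lem}

Fix $\mu>0$ so large that $\mu^2\cos^2\varphi/(1+\mu^2\cos^2\varphi)\ge\lambda^{-1}$ on the support of $P$. For $0<\tau<1$ define $g_\tau(\varphi)$ by
$$g_\tau(0)=0,\qquad g_\tau'=\frac{\tau P\sqrt{1+\mu^2\cos^2\varphi}}{\cos\varphi\,\sqrt{1-\tau^2P^2}}.$$
This function is constant near both endpoints, so it is smooth on $\R^{10}\setminus\{0\}$.

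\begin{pro}\label{barrier}
On $\R^{10}\setminus\{0\}$ we have
$$\cM[g_\tau+\mu t]\ge0\ge\cM[g_\tau-\mu t].$$
Moreover, $g_\tau(\frac\pi2)\to\infty$ as $\tau\to1$.
\end{pro}

\begin{proof}
For both functions,
$$W^2=\frac{1+\mu^2\cos^2\varphi}{1-\tau^2P^2},\qquad\frac{g_\tau'\cos\varphi}W=\tau P.$$
So \eqref{polar} gives
$$R^2\cos\varphi\;\cM[g_\tau\pm\mu t]=\pm\frac{8\mu\cos\varphi}{\sqrt{1+\mu^2\cos^2\varphi}}\sqrt{1-\tau^2P^2}+\frac{\tau(VP)'}V.$$
By Lemma \ref{profile} and the choice of $\mu$, the first term dominates the second in absolute value. Finally, $1-P^2=O((\varphi-\varphi_0)^2)$. Hence $\int P(1-P^2)^{-1/2}$ diverges, and the last assertion follows by monotone convergence.
\end{proof}

The point of this proposition is that the slope $\mu$ stays fixed while the oscillation of $g_\tau$ becomes infinite.

We need two interior estimates. For $r>0$, equation \eqref{mse} is the minimal graph equation for the Killing field $\partial_\vartheta$ of the metric $dr^2+r^2d\vartheta^2+dy^2$. The interior gradient estimate for Killing graphs \cite{dlr} bounds the gradient of a solution at the center of a fixed ball in terms of its oscillation on that ball. Apply it to the ball of radius $\frac14$ about $(1,0)$, and use dilations and translations in $y$. For every smooth solution and every point with $r>0$ we obtain
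\begin{equation}\label{grad}
r|\n\Th|(r,y)\le C(N)\qquad\text{if }\osc_{B_{r/4}(r,y)}\Th\le N.
\end{equation}
The second estimate holds across the axis.

\begin{lem}\label{reg}
Let $\Th\in H^1(B_{2R_0})$ be an $O(3)$-invariant weak solution of \eqref{mse2}, with $|\Th|\le N$ and $r|\n\Th|\le L$. Then $\Th$ is smooth, and each of its derivatives is bounded on $B_{R_0}$ in terms of $N,L,R_0$ and the order of the derivative.
\end{lem}

\begin{proof}
On the convex set $\{p:r|p|\le L\}$, the differential of $p\mapsto p/\sqrt{1+r^2|p|^2}$ has eigenvalues between $(1+L^2)^{-3/2}$ and $1$. The Caccioppoli inequality bounds $\n\Th$ locally in $L^2$. The translates of $\Th$ in $y$ and its dilates are again solutions with $r|\n\Th|\le L$. So the corresponding difference quotients solve linear, uniformly elliptic equations in divergence form, and they are locally bounded in $L^2$.

By the De Giorgi--Nash theorem, $\n_y\Th$ and $Z\cdot\n\Th$ satisfy interior H\"older estimates. So does $r\Th_r=Z\cdot\n\Th-y\cdot\n_y\Th$, and therefore so does $W$. The Schauder estimate for $\Div(W^{-1}\n\Th)=0$ now bounds $\Th$ in $C^{1,\alpha}$. Since the equation depends smoothly on $Z$ and $\n\Th$, the higher estimates follow as usual, see \cite{gt}.
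\end{proof}

\section{An entire rotational graph and its Gauss image}

\begin{lem}\label{dir}
For each $\tau$ there is a smooth $O(3)\times O(7)$-invariant solution $\Th_\tau$ of \eqref{mse2} in $B_1\subset\R^{10}$ with
\begin{equation}\label{sand}
|\Th_\tau-g_\tau|\le\mu|t|,\qquad|\partial_t\Th_\tau|\le\mu.
\end{equation}
\end{lem}

\begin{proof}
For $L>0$ define $\Phi$ by
$$\Phi(0)=\Phi'(0)=0,\qquad\Phi''(\sigma)=\big(1+\min\{\sigma,L\}^2\big)^{-3/2}.$$
The integrand of the functional $\int_{B_1}r^{-2}\Phi(r|\n\Th|)\,dZ$ is uniformly convex in $\n\Th$ and grows quadratically. So there is a unique minimizer $\Th\in H^1(B_1)$ with boundary values $g_\tau$, and it is $O(3)\times O(7)$-invariant. The Euler--Lagrange equation obeys the comparison principle and has the same invariances as \eqref{mse2}. It agrees with \eqref{mse2} wherever $r|\n\Th|\le L$.

Take $L$ larger than the bounded quantity $r|\n(g_\tau\pm\mu t)|$. The functions $g_\tau\pm\mu t$ belong to $H^1(B_1)$, and the origin has capacity zero. By Proposition \ref{barrier} they are a weak subsolution and a weak supersolution in $B_1$. This gives $|\Th-g_\tau|\le\mu|t|$.

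For $0<a<1$, the solutions $\Th(aZ)$ and $\Th(Z)$ therefore differ by at most $\mu|\log a|$ on $\partial B_1$, and hence in $B_1$. Thus $|\Th_t|\le\mu$.

Next let $h\in\{0\}\times\R^7$ be small. On the boundary of $B_1\cap(B_1-h)$, both $Z$ and $Z+h$ lie within distance $|h|$ of $\partial B_1$. There $|\Th(Z+h)-\Th(Z)|\le C_\tau|h|$, with $C_\tau$ independent of $L$. By comparison, $|\n_y\Th|\le C_\tau$.

Since $r\Th_r=\Th_t-y\cdot\n_y\Th$, we conclude that $r|\n\Th|\le\mu+2C_\tau$. Choose $L$ larger than this number as well. Then $\Th$ is a bounded weak solution of \eqref{mse2}, and it is smooth by Lemma \ref{reg}.
\end{proof}

\begin{pro}\label{entire}
There is a nonconstant, smooth, $O(3)\times O(7)$-invariant solution $\Th$ of \eqref{mse2} on $\R^{10}$ with
\begin{equation}\label{ent}
|\Th_t|\le\mu,\qquad|\Th|\le1+\mu\log^+R.
\end{equation}
\end{pro}

\begin{proof}
By \eqref{sand}, for $0<\delta<1$,
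$$\osc_{B_\delta}\Th_\tau\ge g_\tau(\tfrac\pi2)-2\mu|\log\delta|.$$
The left side is continuous in $\delta$ and tends to zero with $\delta$. By Proposition \ref{barrier}, for $\tau$ near $1$ there are radii $\delta_\tau$ at which it equals $1$, and $\delta_\tau\to0$ as $\tau\to1$.

The solutions $\Th_\tau(\delta_\tau Z)-\Th_\tau(0)$ are defined on balls that exhaust $\R^{10}$. They vanish at $0$ and have oscillation $1$ on $B_1$. They satisfy the first inequality of \eqref{ent}, and so also the second. By \eqref{grad}, the quantities $r|\n\Th|$ are locally uniformly bounded, up to the axis. Lemma \ref{reg} provides a subsequence that converges smoothly on compact sets. The limit has oscillation $1$ on $B_1$.
\end{proof}

\begin{lem}\label{sector}
This solution satisfies, for all $t,t_0\in\R$ and $0\le\varphi\le\frac\pi4$,
$$|\Th(t,\varphi)-\Th(t_0,\tfrac\pi4)|\le2\mu\sqrt{1+(t-t_0)^2}+9\mu.$$
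\end{lem}

\begin{proof}
Put $\psi=\alpha(t)+\beta(\varphi)$, with $\alpha=2\mu\sqrt{1+(t-t_0)^2}$ and $\beta=9\mu\cos\varphi$. This function is smooth where $r>0$. With $W$ computed for $\psi$, formula \eqref{polar} gives
$$\begin{aligned}
R^2W\cM[\psi]={}&8\alpha'+\alpha''\Big(1-\frac{\alpha'^2\cos^2\varphi}{W^2}\Big)+\beta''\Big(1-\frac{\beta'^2\cos^2\varphi}{W^2}\Big)\\
&+(6\cot\varphi-2\tan\varphi)\beta'+\frac{\beta'(\alpha'^2+\beta'^2)\sin\varphi\cos\varphi}{W^2}.
\end{aligned}$$
The first two terms add up to at most $18\mu$. The third and the fifth are nonpositive. For $\varphi\le\frac\pi4$ the fourth is at most $-18\sqrt2\,\mu$. So $\cM[\psi]<0$ on the sector $\{\varphi\le\frac\pi4\}$.

Since $|\Th_t|\le\mu$, the difference $\Th-\psi$ tends to $-\infty$ as $t\to\pm\infty$, uniformly in $\varphi$. It therefore attains its maximum over the sector. At an interior maximum we would have $0=\cM[\Th]\le\cM[\psi]<0$. So the maximum is attained on $\{\varphi=\frac\pi4\}$, where $\Th-\psi\le\Th(t_0,\frac\pi4)$. This is the upper bound. The lower bound follows by considering $-\Th$.
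\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $M\subset\R^9$ be the rotational graph of the solution in Proposition \ref{entire}. It is a properly embedded minimal hypersurface diffeomorphic to $\R^8$, and it contains the axis $\{x=0\}$. If it were a hyperplane, all its slices would be the same line in $\C$, and $\Th$ would be constant. So $M$ is not flat.

We next bound $\rho$ from below. By symmetry and continuity it suffices to consider $r>0$. Suppose first that $s\ge r/2$. From $|r\Th_r+s\Th_s|\le\mu$ we get
$$r|\n_y\Th|\le2(\mu+r|\Th_r|).$$
By \eqref{rho2} and the Cauchy--Schwarz inequality, $\rho^{-2}\le1+4(1+\mu^2)$.

Suppose now that $s\le r/2$. The ball $B_{r/4}(r,y)$ lies in the sector $\{\varphi\le\frac\pi4\}$, and on it $t$ differs from its value at the center by less than $1$. By Lemma \ref{sector}, the oscillation of $\Th$ on this ball is at most $24\mu$. Then \eqref{grad} bounds $W$ by a constant that does not depend on the point, and \eqref{rho2} bounds $\rho^{-1}$. Hence $\inf_M\rho>0$, that is, the Gauss map omits a neighborhood of $\{\nu'=0\}$.

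For the volume, let $R\ge2$. Take a cut-off function $0\le\zeta\le1$ on $\R\times\R^7$ that equals $1$ on $B_R$, vanishes outside $B_{2R}$ and has $|\n\zeta|\le2/R$. Test \eqref{mse} with $\zeta\Th$. Since $W=W^{-1}+W^{-1}r^2|\n\Th|^2$ and $|r||\n\Th|\le W$, we obtain from \eqref{ent}
$$\Vol(M\cap B_R)\le\int\zeta W\le CR^8+\int|\Th|\,|r|\,|\n\zeta|\le CR^8\log R.$$

This proves the theorem for $n=8$. For $n>8$, the product $M\times\R^{n-8}$ has all the required properties.
\end{proof}

\begin{rem}
By Theorem \ref{main1}, the density $R^{-n}\Vol(M\cap B_R)$ of these hypersurfaces is unbounded.
\end{rem}

\section{Appendix}

We prove Lemma \ref{profile}. Put
$$u=7\cos^2\varphi\in(0,7),\qquad v=\frac V{V(\varphi_0)}\in(0,1],\qquad Q=\frac{(u-1)^2}{u(7-u)}.$$
Then
$$v^2=u\Big(\frac{7-u}6\Big)^6,\qquad\Big(\frac{V'}V\Big)^2=(6\cot\varphi-\tan\varphi)^2=49\,Q.$$

Consider first $P_0=v^{3/2}$, for which $(VP_0)'/V=\frac52P_0V'/V$. With $\lambda=\frac{6144}{6125}>1$,
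$$P_0^2+\lambda\Big(\frac{(VP_0)'}{8V}\Big)^2=v^3\Big(1+\frac{1225}{256}\lambda Q\Big)=v^3\Big(1+\frac{24}5Q\Big)=:E(u).$$
We have
$$\frac d{du}\log v^3=-\frac{21(u-1)}{2u(7-u)},\qquad\frac{dQ}{du}=\frac{(u-1)(5u+7)}{u^2(7-u)^2},$$
and therefore
$$\frac d{du}\log E=-\frac{3(u-1)}{2u(7-u)}\cdot\frac{133u^2-171u+56}{19u^2-13u+24}.$$
Both quadratics are positive, since their discriminants are $-551$ and $-1655$. So $E$ has its maximum at $u=1$, where it equals $1$. Thus $P_0$ satisfies the required inequality.

It remains to cut off. Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For small $\eta>0$ put $P=v^{3/2}\chi(v/\eta)$. This function has compact support in $(0,\frac\pi2)$, and it equals $P_0$ where $v\ge2\eta$. In particular $P(\varphi_0)=1$. Where $v\le2\eta$,
$$P^2+\lambda\Big(\frac{(VP)'}{8V}\Big)^2\le Cv^3(1+Q),$$
with $C$ independent of $\eta$. The right side is $O(u^{1/2})$ as $u\to0$, and $O((7-u)^8)$ as $u\to7$. So it is less than $1$ on $\{v\le2\eta\}$ when $\eta$ is small. This completes the proof.

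\end{document}
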